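\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\bbG{{\mathbb G}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bP{{\mathbf P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Characterization of projective spaces]{CHARACTERIZATION OF PROJECTIVE SPACES BY AMPLE SUBSHEAVES IN POSITIVE CHARACTERISTIC}
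\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over $\mathbb C$, J.~Liu proved that $\bbP^n$ is the only projective manifold of dimension $n$ whose tangent bundle contains an ample subsheaf. We extend this theorem, for coherent subsheaves of any rank, to characteristic $p>4n+2$, assuming two properties of rational curves which are automatic in characteristic zero. We extend it to every odd $p$ when the members of a covering family through a general point are all standard. Some assumption is necessary: for every $p>0$ and every even $n$ we construct a counterexample with ample canonical bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the tangent bundle singles out projective space among all projective manifolds. The basic result is Mori's solution of Hartshorne's conjecture, which holds in every characteristic.

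\begin{thmA}[{\cite[Theorem 8]{Mori}}]
A projective manifold with ample tangent bundle over an algebraically closed field is a projective space.
\end{thmA}

Over $\mathbb C$, an ample subsheaf is enough. For locally free subsheaves this is due to Wahl \cite{Wahl} in rank one, to Campana and Peternell \cite{CP} in corank at most two, and to Andreatta and Wi\'sniewski \cite{AW} in general. Local freeness was removed in \cite{AKP} for Picard number one, and then by Liu.

\begin{thmB}[{\cite[Theorem 1.1]{Liu}}]
Let $X$ be a complex projective manifold of dimension $n$, and let $\cF\subset T_X$ be an ample subsheaf of rank $r>0$. Then $(X,\cF)$ is $(\bbP^n,T_{\bbP^n})$ or $(\bbP^n,\cO(1)^{\oplus r})$.
\end{thmB}

Later extensions, to strictly nef subsheaves \cite{LOY} and to exterior powers \cite{Ghosh}, are also over $\mathbb C$. In characteristic $2$ the statement fails: Wahl observed that $\cO_Q(1)\subset T_Q$ for a smooth quadric $Q$ of odd dimension. Positive results in characteristic $p$ concern special classes of varieties. Furukawa \cite{Fur} treats the subsheaf $\cO(1)$ on complete intersections, and Fujino and Sato \cite{FS} treat locally free subsheaves on toric varieties.

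The aim of this article is to prove Theorem B in positive characteristic under a separability assumption on rational curves. A rational curve $f\colon\bbP^1\to X$ is \emph{free} if $f^*T_X$ is nef. It is \emph{standard} if, for some $d$,
\[f^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus d}\oplus\cO^{\oplus(n-d-1)}.\]

\begin{thm}\label{main}
Let $X$ be a projective manifold of dimension $n$ over an algebraically closed field of characteristic $p\geq0$, and let $\cF\subset T_X$ be an ample subsheaf of rank $r>0$. Suppose that $X$ has a covering family $\cV$ of rational curves such that one of the following holds.
\begin{enumerate}
\item $p=0$ or $p>4n+2$, a general member of $\cV$ is standard, and every member through a general point of $X$ is free.
\item $p\neq2$, and every member of $\cV$ through a general point of $X$ is standard.
\end{enumerate}
Then $(X,\cF)$ is $(\bbP^n,T_{\bbP^n})$ or $(\bbP^n,\cO(1)^{\oplus r})$.
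\end{thm}

If $p=0$, then $X$ is uniruled \cite[Corollary 8.6]{Miy}, and every minimal covering family satisfies (i) by generic smoothness \cite[II.3.10, IV.2.9]{Kol}. So Theorem \ref{main} contains Theorem B, which is not used in its proof. We assume neither local freeness nor global generation of $\cF$, and $X$ need not lift to characteristic zero. Wahl's quadrics show that the restriction $p\neq2$ in (ii) is sharp. Here are some cases in which the assumption on $\cV$ disappears.

\begin{cor}\label{cor}
Let $\cF$ be an ample subsheaf of rank $r>0$ of the tangent bundle of a projective manifold $X$ of dimension $n$, in characteristic $p\neq2$. The conclusion of Theorem \ref{main} holds in each of the following cases:
\begin{enumerate}
\item $r=n$;
\item a dense open subset of $X$ is a $\bbP^s$-bundle with $s\geq1$, for instance if $X$ is toric;
\item $p\geq5$ and $X$ is a surface which is not of general type.
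\end{enumerate}
\end{cor}

One would like to have Theorem B in odd characteristic with no assumption on rational curves. This is impossible.

\begin{thm}\label{counter}
Let $p>0$ and let $n\geq2$ be even. Over every algebraically closed field of characteristic $p$ there is a projective manifold $X$ of dimension $n$ with an ample invertible subsheaf $L\subset T_X$ such that $K_X\equiv(p^2-1)L$.
\end{thm}

Even unirationality is not enough (Proposition \ref{unirational}). We do not know whether the existence of a single free rational curve suffices when $p$ is odd. Nor do we know counterexamples with $2\leq r<n$, or with $n$ and $p$ both odd.

Following Araujo \cite{Ara}, we study the tangent directions of the curves of $\cV$ at a general point $x$. In characteristic zero they form a cone with vertex $\bP(\cF(x))$. In characteristic $p$ they form, a priori, only a strange variety. In Section \ref{sec3} we show that they nevertheless form a union of linear spaces. Liu's proof, building on \cite{AD}, then finds a common point of the leaves of $\cF$ by weak positivity of direct images, which fails in characteristic $p$. In Section \ref{sec4} we replace this step by intersection computations on $\bbP^1$-bundles. Section \ref{sec5} contains the counterexamples.

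\medskip\noindent\textbf{Convention.}
The ground field $k$ is algebraically closed, and a manifold is a smooth connected variety. A coherent sheaf $\cF$ is \emph{ample} if $\cO(1)$ is ample on $\bbP(\cF)=\operatorname{Proj}\operatorname{Sym}\cF$. We write $\cF(x)$ for the fiber of $\cF$ at $x$, and $\Sing\cF$ for the locus where $\cF$ is not locally free. For a vector space or vector bundle $V$, we denote by $\bP(V)$ the space of lines in $V$. We often write line bundles additively.

\section{Ample sheaves and rational curves}\label{sec2}

\subsection{Ample sheaves}
Quotients and finite pull-backs of ample sheaves are ample. Let $\cF\subset T_X$ be ample of rank $r>0$. Put $M=\det\cF$, fix an ample divisor $H$, and define an ideal $\cI$ by writing the image of $\wedge^r\cF\to M$ as $\cI\cdot M$.

\begin{lemma}\label{ample}
The zero set of $\cI$ is $\Sing\cF$, which has codimension at least two. Moreover, there is $\varepsilon>0$ with the following properties.
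\begin{enumerate}
\item Let $g\colon Z\to X$ be a morphism from a projective variety such that $\cI\cO_Z=\cO_Z(-E)$ is invertible. Then $g^*\cF/\mathrm{torsion}$ is locally free with determinant $g^*M-E$, and $g^*(M-\varepsilon H)-E$ is nef.
\item Let $f\colon\bbP^1\to X$ be non-constant, with image not contained in $\Sing\cF$. Then $\deg f^*M\geq r$. If equality holds, then $f$ avoids $\Sing\cF$ and $f^*\cF\cong\cO(1)^{\oplus r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s_1\wedge\dots\wedge s_r$ locally generates $g^*M-E$, then by Cramer's rule the $s_i$ form a basis of $g^*\cF$ modulo torsion. As $\cF$ is torsion-free, the same argument gives the assertion on $\Sing\cF$. Choose $\varepsilon$ such that $\cO(1)-(\varepsilon/r)H$ is nef on $\bbP(\cF)$. On a curve $B\to X$, every locally free quotient of rank $r$ of the pull-back of $\cF$ then has degree at least $\varepsilon H\cdot B$. This proves (i). In (ii), the bundle $f^*\cF/\mathrm{torsion}$ is ample of degree $\deg f^*M-\deg E$.
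\end{proof}

\begin{lemma}\label{full}
An ample subsheaf $\cE\subset T_{\bbP^m}$ which equals $T_{\bbP^m}$ along some line is equal to $T_{\bbP^m}$.
\end{lemma}

\begin{proof}
The support of $T_{\bbP^m}/\cE$ misses a line, so it has codimension at least two. Suppose that it contains a point $o$. The image of $\cE(o)$ lies in a hyperplane $\Pi$ of the tangent space at $o$. A general line $\ell$ through $o$ tangent to $\Pi$ is not contained in the support. Thus the image of $\cE|_\ell\to N_\ell\cong\cO(1)^{\oplus(m-1)}$ is ample of full rank, hence equal to $N_\ell$. But this map is not surjective at $o$.
\end{proof}

\subsection{Families of rational curves}
From here to the end of the proof of Theorem \ref{main}, we keep the assumptions of that theorem. A \emph{covering family} is an irreducible component $\cV$ of $\operatorname{RatCurves}^n(X)$ whose universal $\bbP^1$-bundle $\cU$ dominates $X$; see \cite[II.2]{Kol}. Its members are maps $f\colon\bbP^1\to X$ which are birational onto their images. Let $\ell$ be their class, and put $d=-K_X\cdot\ell-2\leq n-1$. Along free members, $\cU\to X$ is smooth of relative dimension $d$ \cite[II.3.5]{Kol}. For $o\in X$, let $Z_o$ be the closure of the union of the free members through $o$. Then
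\begin{equation}\label{locus}
\dim Z_o\leq d+1.
\end{equation}

A general member $f$ avoids $\Sing\cF$ \cite[II.3.7]{Kol}, and $f^*\cF$ is an ample subsheaf of the positive part $(f^*T_X)^+=\cO(2)\oplus\cO(1)^{\oplus d}$. There are two possibilities:
\begin{itemize}
\item[] \emph{Type I:} $f^*\cF\cong\cO(1)^{\oplus r}$ and $M\cdot\ell=r$.
\item[] \emph{Type II:} $f^*\cF\cong\cO(2)\oplus\cO(1)^{\oplus(r-1)}$ contains $T_{\bbP^1}$, and $M\cdot\ell=r+1$.
\end{itemize}

\begin{lemma}\label{proper}
In type I, and in type II with $r\geq2$, the map $\cU\to X$ is proper over $X\setminus\Sing\cF$.
\end{lemma}

\begin{proof}
It suffices to show that a limit cycle of general members which is not contained in $\Sing\cF$ is an integral curve. Take the limit on the blow-up $\widetilde X$ of $\cI$, and let $\widetilde\cF$ be the pull-back of $\cF$ modulo torsion. The components of the limit are rational, and its degree on the nef line bundle $\det\widetilde\cF$ is $M\cdot\ell<2r$. Every component which is not contracted in $X$ has degree at least $r$. So there is exactly one such component, and it has multiplicity one. It is not exceptional, so it is birational to its image in $X$.
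\end{proof}

A morphism $Q\to\cU$ from a projective variety defines a \emph{pointed family}: a $\bbP^1$-bundle $\pi\colon U\to Q$ with a section $\sigma$ and a map $e\colon U\to X$. Put
\[\gamma=e\circ\sigma,\qquad\xi=-\sigma^*T_{U/Q},\qquad\lambda=\sigma(Q)+\pi^*\xi.\]
The class $\lambda$ has degree one on the fibers and is trivial along $\sigma$. Hence, for every divisor $N$ on $X$,
\begin{equation}\label{formula}
e^*N\sim(N\cdot\ell)\lambda+\pi^*\gamma^*N,\qquad\pi_*(\lambda^{j+1})=\xi^j.
\end{equation}
Taking $N=H$, we see that $\xi\cdot B\geq0$ for every curve $B$ contracted by $\gamma$. The inequality is strict if $B\to\cV$ is non-constant.

\subsection{Curves through a general point}
Let $x\in X$ be general, and let $W$ be a connected component of the fiber of $\cU\to X$ over $x$. It is a manifold of dimension $d$ which contains general members of $\cV$, and it is projective in the cases of Lemma \ref{proper}. The corresponding maps $f$ with $f(0)=x$ form a principal bundle $\cH\to W$ under $\operatorname{Aut}(\bbP^1,0)=\bbG_a\rtimes\bbG_m$. We have
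\[\widehat W:=\cH/\bbG_a=\Spec_W\textstyle\bigoplus_{j\in\mathbb Z}\cO_W(j\xi).\]

Fix a coordinate $u$ on $\bbP^1$. The map $f\mapsto f'(0)$ induces a morphism $\widehat W\to T_xX$ and the \emph{tangent map} $\tau\colon W\dashrightarrow\bP(T_xX)$, which is given by sections of $\xi$. The tangent space of $\cH$ at $f$ is $H^0(f^*T_X(-1))$. The differential of $f\mapsto f'(0)$ has kernel $H^0(f^*T_X(-2))$, and its image is the fiber of $(f^*T_X)^+$ at $0$. Hence $\tau$ is defined and unramified at $f$ if and only if $f$ is standard; here ``defined'' means $f'(0)\neq0$. Note that standard curves are immersions.

The next two lemmas are needed only under assumption (i). The first adapts an argument of Keel--McKernan and Kebekus; see \cite{Keb}.

\begin{lemma}\label{cusp}
In type I, if $r\neq0$ in $k$, then $f'(0)\neq0$ for every $f\in\cH$.
\end{lemma}

\begin{proof}
Otherwise the locus in $\cU$ where the members fail to be immersions has a component $K$ dominating $X$. It is finite over $\cV$, and $\dim K\geq n$. Let $U_K\to K$ be the induced $\bbP^1$-bundle, with its tautological section $\kappa$. On each fiber, $f^*M\cong\cO(r)$ is canonically constant to first order at $\kappa$. Since $r\neq0$ in $k$, there is a unique point $\kappa'\neq\kappa$ such that the section with divisor $r\kappa'$ has derivative zero at $\kappa$. This defines a section $\kappa'$ of $U_K$ disjoint from $\kappa$.

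The fiber of $U_K\to X$ through a general point of $U_K$ has positive dimension, and it is complete by Lemma \ref{proper}. Over a complete curve in this fiber through that point, we obtain a ruled surface with three distinct sections $\kappa,\kappa',\sigma$, where $\sigma$ is contracted in $X$. By \eqref{formula}, $\sigma^2<0$. But $\kappa\cdot\kappa'=0$ implies $\sigma^2=\sigma\cdot(\kappa+\kappa')\geq0$.
\end{proof}

\begin{lemma}\label{jets}
If $W$ is projective and $f'(0)\neq0$ for all $f\in\cH$, then $\xi$ is ample and globally generated, and $|(2n+1)\xi|$ defines an unramified morphism.
\end{lemma}

\begin{proof}
The bundle $\xi=\tau^*\cO(1)$ is globally generated and positive on curves, hence ample. Fix $f_0\in\cH$, and choose local coordinates $z_1,\dots,z_n$ at $x$ with $(z_1\circ f_0)'(0)\neq0$. Write $z_i\circ f=\sum_{j\geq1}c_{ij}u^j$, and put $c=c_{11}\in H^0(W,\xi)$. The summands of the nef bundle $f^*T_X$ have degree at most $d+2\leq n+1$. So the $c_{ij}$ with $j\leq n+1$ separate tangent vectors on $\cH$.

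The subvariety $\{c_{11}=1,\ c_{12}=0\}$ of $\cH$ maps isomorphically onto $\{c\neq0\}\subset W$. The inverse is the reparametrization $u\mapsto cu/(c^2+c_{12}u)$. After this substitution, the coefficient of $u^j$ is a polynomial in the original coefficients divided by $c^{2j-1}$. So it has the form $h/c^{2j-1}$ with $h\in H^0(W,(2j-1)\xi)$. Since $2j-1\leq2n+1$, the lemma follows.
\end{proof}

\section{Derivations and tangent directions}\label{sec3}

We use the following standard fact in characteristic $p>0$; see \cite[I, Proposition 1.1]{Eke}. Let $D$ be a nowhere vanishing vector field with $D^p=0$ on a manifold $Y$. The functions killed by $D$ define a manifold $Y/D$, and $Y\to Y/D$ is a finite flat homeomorphism of degree $p$. If $t,z_1,\dots,z_s$ are local coordinates on $Y$ with $Dz_i=0$, then $t^p,z_1,\dots,z_s$ are local coordinates on $Y/D$.

In characteristic zero, the next statement is a case of Wahl's theorem \cite{Wahl}, which he also proves through derivations of negative degree. For $m=1$ it concerns strange varieties; compare \cite{KP} for hypersurfaces and \cite{Fur} for complete intersections.

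\begin{prop}\label{derivation}
Let $W$ be a projective manifold of dimension $d\geq1$, and let $\xi$ be an ample and globally generated line bundle on $W$. Suppose that $|m\xi|$ defines an unramified morphism, and that $p=0$ or $p>2m$. If $R=\bigoplus_jH^0(W,j\xi)$ has a derivation $D$ of degree $-1$ with $Dt=1$ for some $t\in R_1$, then $(W,\xi)\cong(\bbP^d,\cO(1))$.
\end{prop}

\begin{proof}
Let $\widehat W$ be $\Spec R$ minus the vertex. Let $S\subset R$ be the subalgebra generated by the homogeneous elements of degree at most $m$ which are killed by $D$. For $h\in R_j$ with $j\leq m$, put
\[\overline h=\sum_{i\leq j}\frac{(-t)^i}{i!}D^ih.\]
Then $D\overline h=0$ and $h=\sum_{i\leq j}t^i\,\overline{D^ih}/i!$. So $S[t]$ contains $R_1$ and $R_m$. It follows that $dS$ and $dt$ generate $\Omega_{\widehat W}$ everywhere.

We claim that $t$ is transcendental over $S$. Suppose not. Then $k(\widehat W)$ is finite over the fraction field of $S$, and $p>0$ because $D$ kills $S$.

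Consider a manifold $Y$ with $\bbG_m$-action, an equivariant finite homeomorphism $\widehat W\to Y$, and a power $q$ of $p$, such that $S$ and $t^q$ consist of functions on $Y$, and $dS$ and $d(t^q)$ generate $\Omega_Y$. We start with $(Y,q)=(\widehat W,1)$. If $dS$ does not generate $\Omega_Y$ generically, it generates a subbundle of corank one. Then there is a homogeneous vector field $D_Y$ which kills $S$ and sends $t^q$ to $1$, and we have $D_Y^p=0$. The pair $(Y/D_Y,pq)$ has the same properties, and $d(t^{pq})$ vanishes nowhere on $Y/D_Y$. The degree of the function field over the fraction field of $S$ drops at each step. So we reach a pair $(Y,q)$ with $q\geq p$, such that $dS$ generates $\Omega_Y$ generically and $t^q$ has no critical point on $Y$.

Since $\dim R_1\geq2$, there is a non-zero $x_0\in S_1$. The open set $\{x_0\neq0\}\subset Y$ is the product of $\bbG_m$ and $Y_1=\{x_0=1\}$. Choose $y_1,\dots,y_d\in S_m$ which restrict to a regular system of parameters at a general point of $Y_1$, and put
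\[h=x_0^{q-2m}(y_1^2+\dots+y_d^2)\in S_q.\]
Let $\Delta\subset\bbP^1$ be the set of $[a:b]$ such that $at^q+bh$ has a critical point on $Y$. The critical locus in $Y\times\bbP^1$ is closed and $\bbG_m$-invariant, so it corresponds to a closed subset of $W\times\bbP^1$. Thus $\Delta$ is closed. It does not contain $[1:0]$, so it is finite.

On the other hand, $h|_{Y_1}$ has a non-degenerate critical point, as $p\neq2$. Hence $(at^q+h)|_{Y_1}$ has a critical point for general $a$. This point is also critical on $Y$, by Euler's relation, because the degree $q$ is divisible by $p$. So $\Delta$ is infinite. This contradiction proves the claim.

Let $S^\nu$ be the normalization of $S$. The morphism $\widehat W\to\Spec S^\nu[t]$ is unramified and dominant with normal target, so it is \'etale. The formal translation $t\mapsto t+\epsilon$ therefore lifts uniquely to a homomorphism $R\to R[[\epsilon]]$. By uniqueness it is homogeneous for $\deg\epsilon=1$, so it takes values in $R[\epsilon]$, and it defines a $\bbG_a$-action. As $t$ is a slice, $R=R'[t]$, where $R'$ is the graded ring of invariants. Now $\Spec R'\cong W\setminus\{t=0\}$ is smooth, so $R'$ and $R$ are graded polynomial rings. Their generators have degree one, since $R_1$ has no base points.
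\end{proof}

We return to a component $W$ of the space of curves of $\cV$ through a general point $x$.

\begin{prop}\label{linear}
The tangent map embeds $W$ as a linear subspace $\bbP^d\subset\bP(T_xX)$ containing $\bP(\cF(x))$. In particular, all curves in $W$ are standard. Moreover, there is a finite unramified morphism $\varphi\colon\bbP^{d+1}\to X$ whose restrictions to the lines through some point $o$ are the curves in $W$.
\end{prop}

\begin{proof}
Assume first that we are in type I, with $d\geq1$. By Lemma \ref{ample}, $f^*\cF\cong\cO(1)^{\oplus r}$ for all $f\in\cH$. Fix $0\neq v\in\cF(x)$. There is a unique section of $f^*\cF$ which vanishes at $0$ and has derivative $v$ there. These sections form a vector field on $\cH$, which is $\bbG_a$-invariant and homogeneous of degree $-1$. It descends to $\widehat W$ and gives a derivation $D$ of degree $-1$ of $\bigoplus_jH^0(W,j\xi)$. If $t$ is a linear form on $T_xX$ with $t(v)=1$, viewed as a section of $\xi$, then $Dt=1$.

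Proposition \ref{derivation} applies. Under assumption (ii) we take $m=1$. Under assumption (i) we take $m=2n+1$, by Lemmas \ref{cusp} and \ref{jets}. Thus $(W,\xi)\cong(\bbP^d,\cO(1))$, and $\tau$ is a linear embedding. For $d=0$ this is trivially true. In either case the image is the projectivized fiber of $(f^*T_X)^+$, so it contains $\bP(\cF(x))$.

In type II, a general member satisfies $T_{\bbP^1}\subset f^*\cF\subset(f^*T_X)^+$. So $r\leq d+1$, and the generically unramified map $\tau$ takes values in $\bP(\cF(x))$. Hence $d=r-1$. For any $f\in\cH$, the bundle $f^*T_X$ is nef of degree $r+1$. It has at least $r$ positive summands, because it contains $f^*\cF/\mathrm{torsion}$. One of them has degree at least two, because $df\neq0$. So $f$ is standard. If $r=1$, then $W$ is a point. If $r\geq2$, then $\tau\colon W\to\bP(\cF(x))$ is finite and \'etale, hence an isomorphism.

Finally, consider the pointed family $U\to W$. The bundle $\pi_*\cO_U(\lambda)$ is an extension of $\cO$ by $\cO(1)$, so it splits. Thus $U$ is the blow-up of $\bbP^{d+1}$ at a point $o$, with exceptional divisor $\sigma(W)$, and $e$ descends to a finite morphism $\varphi$. Along a line through $o$, the differential of $\varphi$ is a map $\cO(2)\oplus\cO(1)^{\oplus d}\to(f^*T_X)^+$. It is an isomorphism at $o$, hence everywhere by comparison of degrees.
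\end{proof}

\section{Proof of main theorem}\label{sec4}

It remains to show that $d=n-1$. We use an elementary inequality.

\begin{lemma}\label{vertical}
Let $Z$ be a projective variety of dimension $m$ with a surjective morphism onto a curve. Let $D_1,D_2$ be Cartier divisors which are nef on the fibers. If $D_1-D_2$ is linearly equivalent to an effective divisor supported in fibers, then $D_1^m\geq D_2^m$.
\end{lemma}

\begin{proof}
We have $D_1^m-D_2^m=(D_1-D_2)\cdot\sum_iD_1^iD_2^{m-1-i}\geq0$.
\end{proof}

Let $\Gamma\to X\setminus\Sing\cF$ be a smooth projective curve. We denote by $\eta$ the dual of the tautological line subbundle on $\bP(\cF|_\Gamma)$, and also its pull-backs. On $\bP(\cF|_\Gamma)$ we have
\begin{equation}\label{groth}
\eta^r+\eta^{r-1}\cdot M=0.
\end{equation}
If $n\geq2$, we can choose such a curve $\Gamma$ through a given point outside $\Sing\cF$, and not contained in a given proper closed subset of $X$.

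\begin{prop}\label{typeI}
In type I, we have $d=n-1$.
\end{prop}

\begin{proof}
Let $f$ be a member of $\cV$ with $f(0)=x\notin\Sing\cF$, and let $[v]\in\bP(\cF(x))$. Since $f^*\cF\cong\cO(1)^{\oplus r}$, there is a unique subbundle $\cF_v\cong\cO(1)$ passing through $v$. Call the pair $(f,[v])$ \emph{invariant} if $\cF_v$ is mapped into the saturation of $T_{\bbP^1}$ in $f^*T_X$. This is a closed condition.

Let $x$ be general. Then the pair is invariant if and only if $\tau(f)=[v]$, since a map from $\cO(1)$ to the normal bundle of a standard curve is zero as soon as it vanishes at one point. By Proposition \ref{linear}, the set of invariant pairs over each $[v]$ is finite and non-empty. For each of them, $\cF_v\to T_{\bbP^1}$ has exactly one zero. Let $z(f,v)\in X$ be the image of this zero.

Assume that $d+1<n$. Fix a general point $x_0$ and $[v_0]\in\bP(\cF(x_0))$, and let $o_1,\dots,o_s$ be the points $z(f,v_0)$. By \eqref{locus}, there is a curve $\Gamma$ as above which passes through $x_0$ and is contained in no $Z_{o_j}$. By Lemma \ref{proper}, the invariant pairs over $\Gamma$ form a projective scheme. Let $Q$ be the normalization of a component which dominates $\bP(\cF|_\Gamma)$. It has dimension $r$ and carries a pointed family $U\to Q$. By Lemma \ref{ample}, $e(U)$ avoids $\Sing\cF$, and
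\[e^*\cF\cong\pi^*\gamma^*\cF\otimes\cO_U(\lambda).\]

The $\cF_v$ form a subbundle $\cO_U(\lambda-\pi^*\eta)$. The map $T_{U/Q}\to e^*T_X$ does not vanish in codimension one, because the general member is an immersion and every member is generically an immersion. So we get a non-zero map
\[\cO_U(\lambda-\pi^*\eta)\to T_{U/Q}.\]
It vanishes on whole fibers of $\pi$ only over finitely many points of $\Gamma$, which do not include $x_0$. After blowing up $Q$ over these points, its zero divisor is $\sigma'(Q)+\pi^*E$, where $\sigma'$ is a section and $E$ is effective and supported in fibers of $Q\to\Gamma$. Since $T_{U/Q}-\sigma'(Q)$ is trivial along $\sigma'$, we find $\sigma'^*\lambda\sim\eta-E$. For $z=e\circ\sigma'$, formula \eqref{formula} gives
\[z^*M\sim r\eta+\gamma^*M-rE.\]

By Lemma \ref{ample}, $z^*(M-\varepsilon H)$ is nef. By Lemma \ref{vertical} and \eqref{groth},
\[\varepsilon^r(z^*H)^r\leq(z^*M)^r\leq(r\eta+\gamma^*M)^r=0.\]
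So $\dim z(Q)\leq r-1$. On a general fiber $Q_c$ of $Q\to\Gamma$, the class $z^*M\sim r\eta$ is ample. Hence $z(Q_c)$ has dimension $r-1$, and it is equal to $z(Q)$. But $z(Q)$ contains some $o_j$. So every general point of $\Gamma$ is joined to $o_j$ by a member of $\cV$, and this member is free. Thus $\Gamma\subset Z_{o_j}$, a contradiction.
\end{proof}

\begin{prop}\label{typeII}
In type II, we have $r=n$ and $d=n-1$.
\end{prop}

\begin{proof}
We know that $d=r-1$. Let $\varphi\colon\bbP^r\to X$ be as in Proposition \ref{linear}. The image of $\varphi^*\cF\to\varphi^*T_X$ is an ample subsheaf of $T_{\bbP^r}$, and it equals $T_{\bbP^r}$ along a general line through $o$. By Lemma \ref{full}, the map $\cF\to T_X$ has rank $r$ at every point of $\varphi(\bbP^r)$. So all members of $\cV$ through a general point avoid $\Sing\cF$.

Assume that $r<n$. Choose $\Gamma$ through a general point $x_0$, not contained in $Z_{x_0}$.

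\emph{Case $r\geq2$.} Take a component of $\cU\times_X\Gamma$ dominating $\Gamma$. Let $Q$ be a normal projective birational model of it on which the tangent map to $\bP(\cF|_\Gamma)$ is a morphism; we modify only over finitely many points of $\Gamma$. Let $U\to Q$ be the pointed family. The variety $e(U)$ contains $\Gamma$ and an $r$-dimensional subvariety of $Z_{x_0}$. So $e$ is generically finite.

Over a dense open subset of $\Gamma$, the tangent map identifies $\cO_Q(-\eta)$ with $\cO_Q(-\xi)$. We claim that the resulting rational map $\cO_Q(-\eta)\to\cO_Q(-\xi)$ is regular. Work over the local ring of a prime divisor of $Q$. There $\cG=(e^*\cF)^{\vee\vee}$ is a vector bundle. Its restriction to the closed fiber has degree $r+1$ and is generically a quotient of an ample sheaf. So it is $\cO(2)\oplus\cO(1)^{\oplus(r-1)}$. Hence $\cG$ has a line subbundle $\cG_1$ of relative degree two. The map $\cG_1\to e^*T_X$ factors through $T_{U/Q}$ on the generic fiber. It does so everywhere, because $T_{U/Q}\to e^*T_X$ does not vanish in codimension one. Along $\sigma$ we have $\cG=e^*\cF$ and $\sigma^*\cG_1=\cO_Q(-\eta)$. This proves the claim.

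Thus $\eta-\xi$ is effective and supported in fibers over $\Gamma$. Both classes are nef on these fibers. By \eqref{formula}, Lemma \ref{vertical} and \eqref{groth},
\[\frac{(e^*M)^{r+1}}{(r+1)^{r+1}}=\xi^r+\xi^{r-1}\cdot\gamma^*M\leq\eta^r+\eta^{r-1}\cdot\gamma^*M=0.\]
Now blow up the ideal $\cI\cO_U$. Let $E$ be the resulting divisor, and let $g$ be the map from the blow-up to $X$. By the first paragraph, $E$ is supported in fibers over $\Gamma$. The divisor $g^*M$ is nef on these fibers by \eqref{formula}, and $g^*M-E$ is nef and big by Lemma \ref{ample}. So Lemma \ref{vertical} gives $(e^*M)^{r+1}>0$, a contradiction.

\emph{Case $r=1$.} The blow-up $\widetilde X$ of $\cI$ is a closed subvariety of $\bbP(\cF)$. So the pull-back $L$ of $\cF$ modulo torsion is an ample line bundle on $\widetilde X$. After a finite base change $B\to\Gamma$, we can choose members of $\cV$ through the general points of $\Gamma$ and complete them to a family of stable maps \cite{AO}
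\[B\xleftarrow{\ \pi\ }\Sigma\xrightarrow{\ g\ }\widetilde X.\]
The map $g$ is generically finite. The fibers have $L$-degree two. So each of them is smooth, or has two components of degree one. Hence $g^*L\sim-K_{\Sigma/B}+\pi^*A$ for a divisor $A$ on $B$.

On a general fiber, $g^*L$ and $T_{\Sigma/B}$ have the same image in the pull-back of $T_X$. This gives a rational map $g^*L\to\cO_\Sigma(-K_{\Sigma/B})$, that is, a rational section of $-A$. Every fiber has a component whose image meets $\Gamma$. This component maps to its image in $X$ with degree one or two, hence separably, as $p\neq2$. At its generic point, $T_{\Sigma/B}$ is therefore a subbundle of the pull-back of $T_X$, and our section is regular. So $\deg A\leq0$.

We also have $K_{\Sigma/B}^2\leq0$, because the minimal resolution of $\Sigma$ is crepant and is a blow-up of a ruled surface over $B$. Hence $(g^*L)^2=K_{\Sigma/B}^2+4\deg A\leq0$. This contradicts the ampleness of $L$.
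\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{typeI} and \ref{typeII}, $d=n-1$. So the morphism $\varphi\colon\bbP^n\to X$ of Proposition \ref{linear} is finite and \'etale. Its degree divides $\chi(\cO_{\bbP^n})=1$. Thus $X\cong\bbP^n$, and $\cV$ is the family of lines.

In type II, $\cF=T_{\bbP^n}$ by Lemma \ref{full}. In type I, every point lies on a line not contained in $\Sing\cF$. By Lemma \ref{ample}, $\cF$ is locally free and $\cF(-1)$ is trivial on every line. Such a bundle is trivial in any characteristic; see \cite[Lemma 5.1]{FS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We have $-K_X\cdot H^{n-1}\geq M\cdot H^{n-1}>0$, so $X$ is uniruled \cite{MM}. By bend and break, a covering family of minimal degree has anticanonical degree at most $n+1$. A member $f$ through a general point has ample $f^*T_X$, so it is standard.

(ii) The lines in the fibers satisfy assumption (ii) of Theorem \ref{main}. A projective toric manifold has a primitive collection with sum zero \cite[Proposition 3.2]{Bat}. So it contains the product of a projective space and a torus as an open subset.

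(iii) We may assume that $r=1$, so that $M$ is an ample line bundle contained in $T_X$. If $\kappa(X)=-\infty$, then (ii) applies. Otherwise, since $p\geq5$, the surface $X$ has an elliptic fibration or is birational to an abelian or a K3 surface. The first case is impossible, because $T_X$ is an extension of trivial bundles on a general fiber. In the other cases, $M$ pushes forward to an ample line bundle in the tangent bundle of the minimal model. This is absurd for an abelian surface. On a K3 surface it gives a non-zero vector field by Riemann--Roch, and there is no such vector field \cite{RS}.
\end{proof}

\section{Counterexamples}\label{sec5}

The inseparable cover $\{t^p=g\}$ defined by an ample line bundle carries the ample foliation $\partial/\partial t$, but it is singular over the critical points of $g$. We remove the singularities by taking the quotient by a second, commuting vector field. Its form is suggested by Moret-Bailly's families of supersingular abelian varieties \cite{MB}.

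\begin{proof}[Proof of Theorem \ref{counter}]
Let $C$ be a supersingular elliptic curve, and let $S=C^n$. The invariant vector fields $\partial_1,\dots,\partial_n$ of the factors commute and satisfy $\partial_i^p=0$. The dual forms $\omega_i$ are killed by the Cartier operator, so they are locally exact. Let $A$ be an ample and globally generated line bundle on $S$, and put $N=A^{\otimes p}$. Choose non-zero sections without a common zero,
\[a_1,\dots,a_n\in H^0(S,N),\qquad b\in H^0(S,A^{\otimes(p+1)}).\]
The twisted form $\sum a_i^p\omega_i$ is locally exact. Let $F$ be the Frobenius morphism, and let $B^1_S\subset F_*\Omega_S$ be the sheaf of exact forms. We have $H^1(S,N)=0$, so the sequence $0\to N\to F_*N^{\otimes p}\to B^1_S\otimes N\to0$ gives a section
\[g\in H^0(S,N^{\otimes p})\quad\text{with}\quad\partial_ig=a_i^p\ \text{ for all } i.\]

Let $Y$ be the total space of $N$. A local trivialization of $A$ gives a fiber coordinate $t$ and turns $a_i,b,g$ into functions. Put
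\[D=\sum_{j=1}^{n/2}\bigl(a_{2j}^p\partial_{2j-1}-a_{2j-1}^p\partial_{2j}\bigr)+b^p\partial_t,\qquad h=t^p-g.\]
A change of trivialization multiplies $t$ by $w^p$, for a unit $w$. It leaves the $\partial_i$ unchanged, and multiplies $D$ and $h$ by $w^{p^2}$. The vector field $D$ vanishes nowhere. Its coefficients are $p$-th powers, so $D^p=0$ and $[\partial_t,D]=0$. Moreover, $Dh=0$.

Let $\rho\colon Y\to Y'=Y/D$ be the quotient. Let $X\subset Y'$ be the hypersurface defined by $h$, and let $Z=\rho^{-1}(X)\subset Y$. The natural map from $X$ to the Frobenius twist $S^{(p)}$ is a finite homeomorphism. So $X$ is irreducible and projective of dimension $n$.

We show that $X$ is smooth. Let $P\in Z$. If some $a_i(P)\neq0$, then $Z$ is smooth at $P$. Since $Z\to X$ is flat, $X$ is smooth at $\rho(P)$. Suppose now that all the $a_i$ vanish at $P$, so that $b(P)\neq0$. Choose local functions $y_i$ on $S$ with $dy_i=\omega_i$ and $y_i(P)=0$. Then $g=\sum a_i^py_i+c^p$ for a local function $c$ on $S$. Put
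\[s=t-c,\qquad z_i=y_i-\frac{t}{b^p}\,Dy_i.\]
Since $Dy_i\in\mathfrak m_P^p$, the functions $s,z_1,\dots,z_n$ are regular parameters at $P$. We have $Dz_i=0$. So $s^p,z_1,\dots,z_n$ are regular parameters on $Y'$ at $\rho(P)$. Since $\sum a_i^pDy_i=0$, we get
\[h=s^p-\sum a_i^pz_i\equiv s^p\pmod{\mathfrak m_{\rho(P)}^2}.\]
Hence $X$ is smooth at $\rho(P)$.

The vector field $\partial_t$ commutes with $D$ and kills $h$, so it induces a local vector field on $X$. This field is non-zero: where $b\neq0$, the functions $z_i$ are defined as above, and $\partial_tz_1=-a_2^p/b^p$. Let $L$ be the pull-back to $X$ of the line bundle $A^{(p)}$ on $S^{(p)}$. It is ample, and its pull-back to $Z$ is $N$. A change of trivialization multiplies $\partial_t$ by $w^{-p}$. So the local vector fields glue to an injection $L\to T_X$.

Finally, $K_Y\sim-N$, and $D$ generates a subbundle of $T_Y$ of class $-pN$. The canonical bundle formula for $\rho$ gives $\rho^*K_{Y'}\sim-N+(p-1)pN$. Since $Z\sim pN$, adjunction gives $K_X\equiv(p^2-1)L$.
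\end{proof}

These manifolds contain no rational curves. The following variant shows that the assumption on $\cV$ in Theorem \ref{main} cannot be weakened to uniruledness.

\begin{prop}\label{unirational}
In every odd characteristic there is a smooth unirational projective surface, other than $\bbP^2$, whose tangent bundle contains an ample line bundle.
\end{prop}

\begin{proof}
Take $n=2$ above, with $A,a_1,a_2,b$ pulled back from $(C/{\pm1})^2$. The form $dg$ is anti-invariant under $-1$, so we may choose $g$ anti-invariant. Lift $-1$ to $Y$ by $t\mapsto-t$. This involution changes the signs of $D$ and $h$. So it acts on $X$, with $16$ fixed points, and it preserves $L\subset T_X$.

Let $\widetilde X$ be the blow-up of these points, with exceptional curves $E_i$, and let $\pi\colon\widetilde X\to X'$ be the quotient. The surface $X'$ is smooth and contains $16$ disjoint curves. We have $L-\sum E_i\subset T_{\widetilde X}\subset\pi^*T_{X'}$. Taking invariants gives a line bundle $L'\subset T_{X'}$ with $\pi^*L'\sim L-\sum c_iE_i$ and $c_i\in\{1,2\}$.

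Choose $A=A_0+2A_1$, where $A_0$ is ample and the sections of $A_1$ vanishing on $S[2]$ have no other common zero. Write $L=L_0+2L_1$ accordingly. Then $L_1-\sum E_i$ is nef, so
\[\pi^*L'\sim L_0+2\Bigl(L_1-\sum E_i\Bigr)+\sum(2-c_i)E_i\]
is big and positive on every curve. Hence $L'$ is ample.

The function field of $X'$ is purely inseparable over that of the Kummer surface of $S^{(p)}$. The Kummer surface of a supersingular abelian surface in odd characteristic is unirational \cite{Shi}. So $X'$ is unirational.
\end{proof}

\end{document}
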